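# Dissipation-induced Chern insulators: A sharp no-go theorem and an optimal recipe

Claude

*Autonomous unpublished manuscript*

## Abstract

Engineered reservoirs can drive fermions into a Chern insulator. However, a gapped quadratic Lindbladian of finite range cannot make this state exactly pure. How pure can the state be at range $R$, and how fast can the couplings decay if it is to be exactly pure? I answer both questions for translation-invariant quadratic dynamics in two dimensions. At fixed damping gap and number of bands, the smallest possible impurity is $\exp[-\Theta(R^3\log R)]$. I construct two-band Lindbladians that reach this scaling and prove that no others can beat it. This improves on the exponential and Gaussian accuracies of earlier constructions. For exact purity, the couplings cannot all decay faster than a Gaussian. For purely dissipative dynamics I bound the Gaussian exponents explicitly, and show that the Kapit–Mueller model attains the bound. The same laws govern the flatness of Chern bands of Hamiltonians.

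## 1 Introduction

An environment usually degrades the quantum correlations of a many-body system. A suitably designed environment can instead create them, by making the desired state the attractor of the dynamics [1,2]. This is appealing for quantum simulators, where cooling into a ground state is often the hardest step.

Topological states are natural targets. A pure Majorana chain can be prepared with short-range dissipation [3]. In two dimensions, the early schemes gave either pure states with zero Chern number or mixed states with nonzero Chern number [4,5]. Goldstein [6] explained this by a no-go theorem: a gapped, finite-range, quadratic Lindbladian has no pure steady state with nonzero Chern number. He also gave a recipe whose impurity decreases exponentially with the range $R$. The theorem rests on the absence of isolated, exactly flat Chern bands at finite range [7–9]. That result has since received an analytic proof based on edge states [10], and has been extended beyond translation invariance when all bands are flat [11].

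These theorems exclude zero impurity, but give no positive lower bound on it. They also leave open how fast infinite-range couplings may decay, a question raised explicitly in Ref. [6]. On the constructive side, spectral flattening followed by truncation gives errors exponential in $R$ [12]. The Kapit–Mueller model [13] and its relatives [14,15] have exactly flat Chern bands with Gaussian hopping, so truncating them gives errors $e^{-cR^2}$. To my knowledge this is the best scaling obtained so far. A lower bound on the *mean* hopping range is known [16], but it does not constrain the tails.

In this work I determine both limits. For exactly pure states, Gaussian decay is optimal. One might then expect $e^{-cR^2}$ to be optimal at finite range, but it is not. The true law is $\exp[-\Theta(R^3\log R)]$.

The paper is organized as follows. Section 2 states the results. Section 3 gives the recipe, and Sec. 4 proves the no-go bounds. Section 5 presents the example that attains the Gaussian bound, and Sec. 6 concludes. One estimate is deferred to Appendix A.

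## 2 Preliminaries and statement of the main results

Consider fermions on a two-dimensional Bravais lattice with $n$ orbitals per unit cell. Lengths are scaled so that the cell has unit area. Translation-invariant quadratic dynamics with loss and gain is specified by three Hermitian $n\times n$ matrices: a Hamiltonian $h(\mathbf k)$ and rates $\gamma^{\rm out}(\mathbf k),\gamma^{\rm in}(\mathbf k)\ge0$. The single-particle density matrix obeys [6,17]

$$
\partial_tG=-XG-GX^\dagger+\gamma^{\rm in},\qquad X=ih+\tfrac12(\gamma^{\rm in}+\gamma^{\rm out}).\tag{1}
$$

I fix the unit of time by requiring all three matrices to have norm at most 1. The quantities of interest are:

- **Range.** The range is at most $R$ if all three matrices are trigonometric polynomials of degree at most $R$ in each lattice direction.
- **Gaussian exponent.** For a matrix $Y(\mathbf k)$ with real-space elements $Y_{\mathbf r}$, let $\kappa(Y)=\liminf_{|\mathbf r|\to\infty}|\mathbf r|^{-2}\log(1/\|Y_{\mathbf r}\|)$.
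- **Gap.** $\Delta$ is the smallest real part of an eigenvalue of $X(\mathbf k)$, over all $\mathbf k$. If $\Delta>0$, the steady state is unique and Gaussian. From now on $G$ denotes its single-particle density matrix.
- **Impurity.** $\delta$ is the largest distance of an eigenvalue of $G(\mathbf k)$ from $\{0,1\}$, over all $\mathbf k$. I always assume $\delta<1/2$.
- **Chern number.** Let $P(\mathbf k)$ project on the $m$ eigenvalues of $G(\mathbf k)$ above $1/2$, and let $C$ be its Chern number. The projector $P$ describes a pure state with $\|G-P\|\le\delta$.

**Theorem 1 (finite range).**

(a) *There are constants $\Delta_0,c>0$ such that, for all sufficiently large $R$, some two-band Lindbladian with $h=0$, range at most $R$ and gap at least $\Delta_0$ has $C=1$ and*
$$\delta\le R^{-cR^3}.$$

(b) *For each $n$ there is a constant $K_n$ such that every $n$-band Lindbladian with range at most $R$, gap $\Delta>0$ and $C\ne0$ obeys*
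$$\delta\ge(\Delta/2R)^{K_nR^3}.$$

Adding trivial orbitals extends (a) to all $n\ge2$. Hence, for any fixed $n\ge2$ and any fixed required gap in $(0,\Delta_0]$, the optimal impurity is $\exp[-\Theta(R^3\log R)]$. The Chern-insulator no-go theorem of Ref. [6] is the consequence $\delta\neq0$ of (b).

**Theorem 2 (exact purity).** *Suppose that $\Delta>0$, $\delta=0$ and $C\ne0$.*

(a) *At least one of $\kappa(h)$, $\kappa(\gamma^{\rm in})$, $\kappa(\gamma^{\rm out})$ is at most $\pi mn^2/(2|C|)$.*

(b) *If $\gamma^{\rm in}+\gamma^{\rm out}$ is invertible for all $\mathbf k$, which is automatic when $h=0$, then*
$$
\kappa(\gamma^{\rm in})\le\frac{\pi m}{2|C|},\qquad \kappa(\gamma^{\rm out})\le\frac{\pi(n-m)}{2|C|}.
$$

(c) *For all $0<m<n$ there is a Lindbladian with $h=0$ and $|C|=1$ that attains both bounds in (b).*

Below, $a\lesssim b$ means $a\le Kb$, and $a\asymp b$ means $a\lesssim b\lesssim a$. The constants $K,c>0$ may change from line to line. Except in Sec. 4.2, I use lattice coordinates $z=e^{ik_x}$, $w=e^{ik_y}$, so that the Brillouin zone is $\mathbb T=\{|z|=|w|=1\}$.

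## 3 Recipe

The goal is a $2\times2$ trigonometric polynomial matrix with one singular value of order one, the other extremely small, and a topologically nontrivial leading singular vector. I build it from an algebraic curve shaped like a long chain, which meets the Brillouin zone only at its two ends. The curve is parametrized by products with geometrically spaced poles, of the kind Newman used to approximate $|x|$ [18]. In this section and in Appendix A, constants do not depend on $\mathbf k$ or on the large parameters $N$ and $\lambda$.

### 3.1 The curve

Fix non-real numbers $u_0,u_1,u_2$ of modulus one, with $u_2=\bar u_0$ and $\operatorname{Re}u_1>\operatorname{Re}u_0$. Write $u_1/u_0=e^{i\theta_x}$ and $u_2/u_0=e^{i\theta_y}$. Almost every choice satisfies the Diophantine condition

$$
|e^{i\boldsymbol\nu\cdot\boldsymbol\theta}-1|\gtrsim|\boldsymbol\nu|^{-3},\qquad \boldsymbol\nu\in\mathbb Z^2\setminus\{0\},\tag{2}
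$$

and I assume it. Let $N$ be a large integer, $\lambda=N^{1/16}$, and $x_j=\zeta/\lambda^j$. Define

$$
A(\zeta)=\prod_{j=0}^N\alpha(x_j),\quad B(\zeta)=\prod_{j=0}^N\beta(x_j),\qquad
\alpha(x)=\frac{1-u_1x}{1-u_0x},\quad\beta(x)=\frac{1-u_2x}{1-u_0x}.
$$

For $i=1,2$ we have $|1-u_0x|^2-|1-u_ix|^2=2\operatorname{Re}[(u_i-u_0)x]$. Thus all factors of $B$ have modulus below one on the same side of the real axis. Also, in a fixed narrow double sector $\Sigma$ around the real axis, all factors of $A$ have modulus below one on the right and above one on the left. Put

$$
\varpi(\zeta)=\sum_{j=0}^N\frac{|x_j|}{(1+|x_j|)^2}.
$$

Summing the contributions of the factors gives, on $\Sigma$,

$$
\big|\log|A|\big|\asymp\varpi,\qquad
\big|\log|B|\big|\asymp\varpi\,\frac{|\operatorname{Im}\zeta|}{|\zeta|},\qquad
\Big|\frac{\zeta A'}{A}\Big|+\Big|\frac{\zeta B'}{B}\Big|\lesssim\varpi.\tag{3}
$$

On the real axis $\arg B$ is monotone, with $|\zeta\,\partial_\zeta\arg B|\asymp\varpi$.

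Define the real shells $I_i=\{\lambda^i\le|\zeta|\le\lambda^{i+1}\}$ for $0\le i<N$, and $I_N=\{|\zeta|\ge\lambda^N\}$. Then $\varpi\lesssim1$ everywhere, $\varpi\asymp|\zeta|$ for $|\zeta|\le2$, and $\varpi\gtrsim1/|x_i|$ on $I_i$.

For $|w|=1$, the equation $B(\zeta)=w$ has $N+1$ simple roots $\zeta_l$, all on $\mathbb R\cup\{\infty\}$. Each shell contains $O(1)$ of them, because $\int_{I_i}\varpi\,d\zeta/|\zeta|\lesssim1$. Write $A_l=A(\zeta_l)$. By Eq. (3), on $\mathbb T$,

$$
|z-A_l|\gtrsim\varpi(\zeta_l).\tag{4}
$$

Hence the curve $(A,B)$ meets $\mathbb T$ only at $\mathbf k_+=0$, where $\zeta=0$, and at $\mathbf k_-=(N+1)\boldsymbol\theta$, where $\zeta=\infty$. Let $d_\pm$ be the distance from $\mathbf k$ to $\mathbf k_\pm$.

For roots with $|\zeta_l|\le2$ we have $|A_l-1|+|w-1|\lesssim|\zeta_l|$. Together with Eq. (4), this gives $|z-A_l|\asymp|z-1|+|\zeta_l|$. These roots are spaced by distances $\gtrsim1$. If $w$ is close to 1, exactly one of them, $\zeta_0$, is small, with $|\zeta_0|\asymp|w-1|$. Otherwise none is small. Therefore

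$$
|z-A_l|\gtrsim d_+\quad(|\zeta_l|\le2),\qquad\prod_{|\zeta_l|\le2}|z-A_l|\asymp d_+.\tag{5}
$$

The substitution $\zeta\to\lambda^N/\zeta$ conjugates the $u_i$ and multiplies $A$ and $B$ by constant phases. So each estimate near $\zeta=0$ has a mirror image near $\zeta=\infty$, with $d_-$ in place of $d_+$.

### 3.2 A matrix of almost unit rank

Introduce two mirror-image functions, each concentrated at one end of the chain:

$$
g_+(\zeta)=\prod_{j=0}^N(1-u_0x_j)^{-(j+1)},\qquad
g_-(\zeta)=\prod_{j=0}^N(1-\bar u_0/x_j)^{-(N+1-j)}.
$$

Define

$$
f=\prod_l(z-A_l),\qquad b_\pm=\sum_l\frac{g_\pm(\zeta_l)}{z-A_l},\qquad
e=\sum_l\frac{g_+(\zeta_l)g_-(\zeta_l)}{(z-A_l)^2},
$$

$$
M=f\begin{pmatrix}1&b_-\\ b_+&b_+b_--e\end{pmatrix}.\tag{6}
$$

**Lemma 1.** *The entries of $M$ are polynomials in $z$ and $w$, of degree at most $3(N+1)$ in each.*

*Proof.* The terms with a repeated root cancel in $b_+b_--e$, so multiplication by $f$ removes all denominators. Each entry is then a polynomial in $z$ of degree at most $N+1$. Its coefficients are symmetric in the roots, hence rational in $w$.

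The poles of $A$ and $g_\pm$ lie only at the poles of $B$, which the roots avoid for finite $w$. So the coefficients are polynomials in $w$. The poles of $A$ and $B$ are simple, and those of $g_\pm$ have order at most $N+1$. Thus $A_l=O(|w|)$ and $g_\pm(\zeta_l)=O(|w|^{N+1})$ as $w\to\infty$, which bounds the degree. ∎

**Lemma 2.** *For $\mathbf k\neq\mathbf k_\pm$,*
$$
1+|b_\pm|\asymp\frac1{d_\pm},\qquad |e|\lesssim\frac{\lambda^{-N^3/50}}{d_+d_-}.
$$

*Proof.* For real $x$ we have $|1-u_0x|\gtrsim\max(1,|x|)$, and $|1-u_0x|=e^{O(|x|)}$ when $|x|\le1$. It follows that $|g_+|\asymp1$ on $[-1,1]$.

On $I_i$, the factors of $g_+$ with $j>i$ contribute at most $K^{i+1}$. The factors with $j\le i$ have $|x_j|=\lambda^{i-j}|x_i|$, and $\sum_{j\le i}(j+1)(i-j)=i(i+1)(i+2)/6$. For large $\lambda$, therefore,

$$
|g_+|\le K^{(i+1)^2}\,|x_i|^{-1}\lambda^{-i(i+1)(i+2)/6}\lesssim\lambda^{-i^3/12}\,\varpi\qquad\text{on }I_i.\tag{7}
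$$

By Eqs. (4) and (7), the roots with $|\zeta_l|\ge1$ contribute $O(1)$ in total to $b_+$. The other roots contribute $O(1/d_+)$, by Eq. (5). For small $d_+$,

$$
b_+=\frac{g_+(\zeta_0)}{z-A(\zeta_0)}+O(1),\tag{8}
$$

and the first term has modulus $\asymp1/d_+$. This proves the claim for $b_+$, and its mirror image proves it for $b_-$.

A root in $I_i$ with $i<N$ has its mirror image in $I_{N-1-i}$. Its contribution to $e$ is therefore $\lesssim\lambda^{-[i^3+(N-1-i)^3]/12}\le\lambda^{-(N-1)^3/48}$. A root with $|\zeta_l|<1$ contributes $\lesssim\lambda^{-N^3/12}/d_+$, and similarly at the other end. Summing over the $N+1$ roots gives the bound on $e$. ∎

By Eq. (6), $M/f$ differs from the rank-one matrix $(1,b_+)^T(1,b_-)$ only by the entry $e$. The singular values of $M$ thus satisfy

$$
s_1\asymp\frac{|f|}{d_+d_-},\qquad s_2\lesssim\lambda^{-N^3/50}s_1.\tag{9}
$$

The leading left singular vector is within an angle $O(\lambda^{-N^3/50})$ of $(1,b_+)^T$.

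To obtain a uniform gap, $s_1$ must be made nearly constant at little cost in range. This is where Eq. (2) is used.

**Lemma 3.** *There is a smooth real function $\Psi$ on $\mathbb T$ with $|f|\asymp d_+d_-e^{\Psi}$ and $|\nabla\Psi|\lesssim\lambda^8$.*

The proof is in Appendix A.

### 3.3 The Lindbladian

Jackson's theorem approximates an $L$-Lipschitz periodic function to within 1 by a trigonometric polynomial of degree $O(L)$. Let $\psi$ be such a real approximation to $\Psi$, of degree $O(\lambda^8)$. Then $|\psi-\psi(0)|\le Y$ for some positive integer $Y=O(\lambda^8)$.

The Taylor polynomial of $e^{-y}$ of order $10Y$ has relative error below $1/2$ for $|y|\le Y$. Substituting $y=\psi-\psi(0)$ and multiplying by $e^{-\psi(0)}$ gives a trigonometric polynomial $s\asymp e^{-\Psi}$. Its degree is $O(\lambda^{16})=O(N)$.

Let $Q=c\,sM$, with $c$ a small constant. By Eq. (9), Lemma 3 and continuity at $\mathbf k_\pm$, we have $2\Delta_0\le\operatorname{tr}QQ^\dagger\le1$ on $\mathbb T$, for some $\Delta_0>0$ independent of $N$. The recipe is

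$$
h=0,\qquad\gamma^{\rm out}=QQ^\dagger,\qquad
\gamma^{\rm in}=(\operatorname{adj}Q)^\dagger(\operatorname{adj}Q)=\operatorname{tr}\gamma^{\rm out}-\gamma^{\rm out}.\tag{10}
$$

It uses two loss and two gain operators per cell, and has range $O(N)$. Since $X=\frac12\operatorname{tr}\gamma^{\rm out}$ is a scalar, the gap is at least $\Delta_0$. The steady state is $G=\gamma^{\rm in}/\operatorname{tr}\gamma^{\rm out}$, so

$$
\delta=\max_{\mathbf k}\frac{s_2^2}{s_1^2+s_2^2}\lesssim\lambda^{-N^3/25}=N^{-N^3/400}.
$$

It remains to compute $C$. Let $\mathcal E(\mathbf k)$ be the upper eigenline of $\gamma^{\rm out}$, which is close to the span of $(1,b_+)^T$. Take a disc around $\mathbf k_+$ of small radius $\asymp1$, whose boundary avoids $\mathbf k_-$. Choose it so that the first term of Eq. (8) dominates and $|b_+|\ge1$ inside. Outside the disc, $|b_+|\lesssim1$.

Then $\mathcal E$ never equals the span of $(1,0)^T$ inside the disc, and never equals the span of $(0,1)^T$ outside. Up to sign, its Chern number is the winding number of $b_+$ around the boundary. Since $g_+(\zeta_0)\ne0$, this is, up to sign, the winding number of $z-A(\zeta_0)$.

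The last function vanishes in the disc only at $\mathbf k=0$. There its $k_x$ derivative is $i$, and its $k_y$ derivative has nonzero real part by Eq. (3). The winding number is thus $\pm1$. Since $P$ projects on $\mathcal E^\perp$, we get $C=\pm1$, and a reflection fixes the sign. Taking $N$ to be a small multiple of $R$ proves Theorem 1(a). ∎

## 4 No-go theorem

Both lower bounds reduce to statements about a matrix of nearly or exactly unit rank. Let $\mathcal S$ be the linear map $Y\mapsto XY+YX^\dagger$ on $n\times n$ matrices. If $\mu_a$ are the eigenvalues of $X$, then

$$
\det\mathcal S=\prod_{a,b}(\mu_a+\bar\mu_b)\in\big[(2\Delta)^{n^2},4^{n^2}\big].
$$

Cramer's rule gives

$$
Y:=4^{-n^2}(\det\mathcal S)\,G=4^{-n^2}(\operatorname{adj}\mathcal S)\,\gamma^{\rm in}.\tag{11}
$$

The entries of $Y$ are polynomials of degree $n^2$ in the entries of $h$, $\gamma^{\rm in}$ and $\gamma^{\rm out}$. Moreover $0\le Y\le1$, and $Y$ has the same eigenvectors as $G$.

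### 4.1 Finite range

**Proposition 1.** *Let $M(\mathbf k)$ be a Hermitian trigonometric polynomial matrix of degree at most $D\geq1$, with $\|M\|\le1$. Suppose that at each $\mathbf k$ one eigenvalue is at least $\mu$, and all others have modulus at most $\varepsilon<\mu$. If the eigenline of the former has nonzero Chern number, then*
$$\varepsilon\ge(\mu/2D)^{KD^3},$$
*where $K$ depends only on the size of $M$.*

To deduce Theorem 1(b), take the matrix of $m\times m$ minors $M=\Lambda^mY$. It has degree at most $D=n^3R$. Its top eigenvalue is at least $\mu=[(\Delta/2)^{n^2}/2]^m$, and the others are at most $\delta$. Its top eigenline is the determinant of the range of $P$, with Chern number $C$. Either $\delta\ge\mu$ or the proposition applies, and both cases give Theorem 1(b).

The proof of the proposition has three steps:

1. Reduce $M$ to a $2\times2$ matrix.
2. Show that the Chern number forces a long family of level curves, on an algebraic curve, to have length bounded below.
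3. Show that an algebraic curve of degree $O(D)$ has too little area for a very long family.

The last step combines the Ahlfors length–area method with the isoperimetric argument used for necks of holomorphic curves [19]. I also use Bernstein's inequalities. For a trigonometric polynomial $F$ of degree $D$ bounded by 1, they read $\|\partial_{k_{x,y}}F\|\le D$ and $\|F(\mathbf k+i\boldsymbol\eta)\|\le e^{D(|\eta_x|+|\eta_y|)}$.

We may assume $0<\varepsilon\le(\mu/2D)^{K_0}$ for a large constant $K_0$. Denote the Chern number of the eigenline by $C$.

**Step 1.** Write $M=vv^\dagger+O(\varepsilon)$ with $\mu\le\|v\|^2\le1$, where $v$ is defined up to a phase. Choose two independent random unit vectors $\xi,\xi'$. At a given $\mathbf k$, the probability that $\|M\xi\|$ and $\|M\xi'\|$ are both below $2\varrho$ is $\lesssim(\varrho/\mu)^4$.

A grid of spacing $\varrho/D$ has $O(D^2/\varrho^2)$ points. For $\varrho=c\mu^2/D$, the union bound and Bernstein's inequality therefore give a choice with $\max(\|M\xi\|,\|M\xi'\|)\ge\varrho$ on all of $\mathbb T$. Then $v'=(\xi^\dagger v,\xi'^\dagger v)^T$ has norm at least $\varrho/2$, and spans a line bundle isomorphic to that of $v$. Define

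$$
\begin{pmatrix}p&f\\ \tilde f&q\end{pmatrix}
=\begin{pmatrix}\xi^\dagger M\xi&\xi^\dagger M\xi'\\ \xi'^\dagger M\xi&\xi'^\dagger M\xi'\end{pmatrix}
=v'v'^\dagger+O(\varepsilon).\tag{12}
$$

On $\mathbb T$, this matrix has trace at least $\tau=\varrho^2/8$ and determinant $O(\varepsilon)$. Its upper eigenline has Chern number $C$.

Add a generic constant of size $O(\varepsilon)$ to $f$, and its conjugate to $\tilde f$. These properties are preserved. By Sard's theorem we may now assume that $Z=\{f=0\}\subset(\mathbb C^*)^2$ is smooth and meets $\mathbb T$ transversally.

**Step 2.** Projecting $(0,1)^T$ onto the upper eigenline gives a section which vanishes exactly where $f=0$ and $p>q$. Near such a point it is a nonzero multiple of $f$. Hence the intersection numbers of $Z$ with $\mathbb T$ at these points add up to $\pm C$.

Let $r_0=c\tau/D$, and consider the tube $U=\{\mathbf k+i\boldsymbol\eta:|\boldsymbol\eta|\le r_0\}$. By Bernstein's inequalities, $|p+q|\ge\tau/2$ and $|pq-f\tilde f|\lesssim\varepsilon$ on $U$. On $Z\cap U$, one of $|p|,|q|$ is thus at least $\tau/4$, and the other is $O(\varepsilon/\tau)$. So

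$$
\big|\log|q/p|\big|\ge T:=\log\frac{\tau^2}{K\varepsilon}\qquad\text{on }Z\cap U.\tag{13}
$$

Regard $Z$ as a compact Riemann surface, possibly disconnected, mapped into $\mathbb P^1\times\mathbb P^1$. The torus $\mathbb T$ bounds the solid torus $\{|z|\le1,|w|=1\}$, so every closed 2-cycle has intersection number zero with it. We may therefore discard the components on which $q/p$ is constant. Components on which $p\equiv q\equiv0$ miss $U$ and can be discarded too. On the rest, $q/p$ is meromorphic, of total degree at most $8D^2$ by Bézout's theorem.

Give each sphere the round metric of area 1. Then $Z$ has area at most $4D$. Let $Z_t=\{\log|q/p|<t\}$, let $\mathcal A(t)$ be its area, and let $\ell(t)$ be the length of its boundary. Consider regular values $t\in(-T,T)$, which exclude only finitely many values. By Eq. (13), the boundary of $Z_t$ avoids $U$, and $Z_t$ has intersection number $\pm C$ with $\mathbb T$. I claim that

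$$
\ell(t)\gtrsim r_0.\tag{14}
$$

Otherwise each boundary loop would lie in a small ball disjoint from $\mathbb T$. Capping the loops inside these balls would give a closed cycle with intersection number $\pm C\ne0$, which is impossible.

**Step 3.** In the coordinate $\log(q/p)=t+i\varphi$, write the induced metric as $\omega^2(dt^2+d\varphi^2)$. Then $\ell=\int\omega\,d\varphi$ and $\mathcal A'=\int\omega^2d\varphi$, while $\int d\varphi\le16\pi D^2$. The Cauchy–Schwarz inequality gives

$$
\ell(t)^2\lesssim D^2\mathcal A'(t).\tag{15}
$$

The area of a holomorphic curve equals the integral of the sum of the two spherical area forms. Over a closed cycle, that integral is an integer. If $\ell(t)$ is small, a boundary loop of length $\ell_i$ can be capped by a disc of area $O(\ell_i^2)$. Hence

$$
\operatorname{dist}(\mathcal A(t),\mathbb Z)\lesssim\ell(t)^2.\tag{16}
$$

If $\ell(t)$ is not small, this holds trivially. Equations (14)–(16) give

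$$
D^2\mathcal A'\gtrsim\max\{r_0^2,\operatorname{dist}(\mathcal A,\mathbb Z)\}.
$$

Since $\mathcal A$ is increasing and bounded by $4D$,

$$
2T\lesssim D^2\int_0^{4D}\frac{d\mathcal A}{\max\{r_0^2,\operatorname{dist}(\mathcal A,\mathbb Z)\}}\lesssim D^3\log\frac1{r_0}.\tag{17}
$$

Both $\tau$ and $r_0$ are bounded below by fixed powers of $\mu/2D$. Inserting the definition of $T$ proves the proposition. ∎

Equation (17) explains the scaling. The curve can be a chain of $O(D)$ spheres, the necks between them have conformal length $O(\log D)$, and a flux $O(D^2)$ of $\log|q/p|$ passes through each neck. The recipe makes all three factors large at once.

### 4.2 Exact purity

Here $\mathbf k$ and $\boldsymbol\eta$ are Cartesian, and the Brillouin zone has area $(2\pi)^2$. The argument uses the torus average of $\log|f|$, known as the Ronkin function. Relating its Hessian to the zero set of $f$ is standard in the theory of amoebas [20].

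**Proposition 2.** *Let $Y(\mathbf k)$ be an entire periodic matrix function with $\|Y(\mathbf k+i\boldsymbol\eta)\|\lesssim e^{\sigma|\boldsymbol\eta|^2}$. Suppose that for real $\mathbf k$ it is Hermitian, of constant rank $\rho$, and that its range has Chern number $C\neq0$. Then $\rho\sigma\ge|C|/2\pi$.*

*Proof.* On $\mathbb T$, the matrix $M=\Lambda^\rho Y$ equals $\pm vv^\dagger$, where $v$ spans a line bundle with Chern number $C$. By analytic continuation, $M$ has rank at most one everywhere.

Choose generic $\xi,\xi'$, so that $\xi^\dagger v$ and $\xi'^\dagger v$ have nondegenerate and disjoint zeros on $\mathbb T$. Define $p,q,f,\tilde f$ as in Eq. (12). Now $pq=f\tilde f$ exactly, so $p$ or $q$ vanishes identically on each irreducible component of $\{f=0\}$. On a component that meets $\mathbb T$, only one of them does.

Collect the components that meet $\mathbb T$ into two closed analytic curves $Z_p$ and $Z_q$, according to which function vanishes. They meet $\mathbb T$ at the zeros of $\xi^\dagger v$ and $\xi'^\dagger v$, respectively. Since $f=\pm(\xi^\dagger v)(v^\dagger\xi')$, their intersection numbers with $\mathbb T$ are $\pm C$ and $\mp C$.

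Intersection numbers are unchanged when $\mathbb T$ is shifted to $\mathbb T+i\boldsymbol\eta$. Hence almost every shifted torus contains at least $2|C|$ zeros of $f$.

On a complex line with unit direction $(a_1,a_2)$, the projection to the $\boldsymbol\eta$ plane multiplies areas by $|\operatorname{Im}\bar a_1a_2|\le1/2$. The Euclidean area of $\{f=0,\ |\boldsymbol\eta|<r\}$ is therefore at least $4\pi|C|r^2$.

By the Poincaré–Lelong formula, the four-dimensional Laplacian of $\log|f|$ is $2\pi$ times the area measure on $\{f=0\}$, counted with multiplicity. Thus $F(\boldsymbol\eta)=(2\pi)^{-2}\int\log|f(\mathbf k+i\boldsymbol\eta)|\,d^2k$ satisfies

$$
\int_{|\boldsymbol\eta|<r}\nabla^2F\;d^2\eta\ge2|C|r^2 .
$$

By Jensen's formula, the mean of $F$ over $|\boldsymbol\eta|=r$ is at least $|C|r^2/2\pi-O(1)$. The growth assumption bounds the same mean by $\rho\sigma r^2+O(1)$. Letting $r\to\infty$ completes the proof. ∎

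If a matrix has Gaussian exponent larger than $\kappa>0$, summing its Fourier series shows that it is entire and bounded by $Ke^{|\boldsymbol\eta|^2/4\kappa}$. Suppose this holds for all three matrices in Eq. (1). For $G=P$, the matrix (11) then satisfies Proposition 2 with $\rho=m$ and $\sigma=n^2/4\kappa$. This proves Theorem 2(a).

For part (b), I use the first step of the proof in Ref. [6]. Sandwiching $XP+PX^\dagger=\gamma^{\rm in}$ between two factors of $P$, or two factors of $1-P$, and using positivity gives

$$
\gamma^{\rm out}P=0,\qquad\gamma^{\rm in}(1-P)=0.
$$

If $\gamma^{\rm in}+\gamma^{\rm out}$ is invertible, the ranges of $\gamma^{\rm in}$ and $\gamma^{\rm out}$ are exactly those of $P$ and $1-P$. Applying Proposition 2 to each, with $\sigma=1/4\kappa$, proves Theorem 2(b). ∎

## 5 Example: Dissipative Kapit–Mueller model

The example that attains the Gaussian bounds is assembled from known ingredients [13,14]. Take the square lattice of sites $s\in\mathbb Z+i\mathbb Z$, with flux $\phi=m/n$ per plaquette, and define

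$$
\mathcal G_\phi(s,s')=\exp\!\Big[-\frac{\pi\phi}2|s-s'|^2+i\pi\phi\operatorname{Im}(s\bar s')\Big].
$$

This is the Gram matrix of lowest-Landau-level coherent states centered on the sites. For $0<\phi<1$ these states form a frame [21], meaning that $\sum_s|\psi(s)|^2\asymp\|\psi\|^2$ for all $\psi$ in the Landau level. Hence $\mathcal G_\phi$ is nonnegative and has a gap above its kernel. Its range is the sampled Landau level, with $\phi$ states per site.

Let $\chi(x+iy)=(-1)^{x+y+xy}$. Up to normalization, choose $h=0$, $\gamma^{\rm in}=\mathcal G_\phi$, and

$$
\begin{aligned}
\gamma^{\rm out}(s,s')&=\chi(s)\,\overline{\mathcal G_{1-\phi}(s,s')}\,\chi(s')\\
&=\chi(s-s')\exp\!\Big[-\frac{\pi(1-\phi)}2|s-s'|^2+i\pi\phi\operatorname{Im}(s\bar s')\Big].
\end{aligned}
$$

The first form shows that $\gamma^{\rm out}$ is nonnegative, has a gap above its kernel, and has a range with $1-\phi$ states per site. The second form is the Kapit–Mueller Hamiltonian plus the identity, which annihilates the sampled Landau level [13].

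In the Landau gauge, with a unit cell of $n$ sites, the two rate matrices therefore have orthogonal ranges of dimensions $m$ and $n-m$. Their sum is invertible, and the steady state is the pure filled Landau level.

Rescaling the cell to unit area multiplies the Gaussian exponents by $n$:

$$
\kappa(\gamma^{\rm in})=\frac{\pi m}2,\qquad\kappa(\gamma^{\rm out})=\frac{\pi(n-m)}2.
$$

Magnetic translation symmetry requires the filling per site to lie in $\mathbb Z\pm C\phi$ [22], so $C\ne0$. Theorem 2(b) then forces $|C|=1$, and both of its bounds are equalities. This proves Theorem 2(c). ∎

## 6 Conclusions

I have determined the limits that locality places on the quadratic dissipative preparation of Chern insulators. At range $R$ and fixed gap, the best impurity is $\exp[-\Theta(R^3\log R)]$. At zero impurity, the best decay of the couplings is Gaussian. The optimal finite-range models are therefore not truncations of exactly pure ones with Gaussian tails.

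The results carry over to Hamiltonians. Suppose that $H$ has range $R$ and norm at most 1. Let $m$ of its bands, with total Chern number $C\ne0$, lie in $[-W,W]$, and let the others lie outside $(-\Delta,\Delta)$, with $W<\Delta$. Proposition 1, applied to $\pm\Lambda^{n-m}H$, gives $W\ge(\Delta/2R)^{K_nR^3}$. The matrix $\gamma^{\rm out}$ of Eq. (10) attains this scaling at fixed gap. For infinite range and $W=0$, Proposition 2 gives $\kappa(H)\le\pi(n-m)/2|C|$. The Kapit–Mueller Hamiltonian thus has the fastest possible Gaussian decay for its density of remaining states and its Chern number.

The scope of the results is limited in several ways. The recipe is asymptotic, its constants are far from optimal, and I make no claim that it helps at small $R$. The pure state that it approximates depends on $R$, so it prepares a state in the Chern phase rather than a prescribed wavefunction. I have not determined the coefficient of $R^3\log R$, nor the best constant in Theorem 2(a). The proofs also require translation invariance, quadratic dynamics and a Chern number. Whether similar laws hold with disorder, with interactions, or for $\mathbb Z_2$ invariants remains open.

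## Appendix A: Proof of Lemma 3

Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to 0 on $[0,1/2]$ and to 1 on $[1,\infty]$. Define

$$
\Psi(\mathbf k)=\sum_l\chi_0(|\zeta_l|)\,\chi_0(\lambda^N/|\zeta_l|)\,\log|z-A_l|.
$$

This function is smooth and periodic. Equation (5) and its mirror image give $\log|f|=\Psi+\log(d_+d_-)+O(1)$. It remains to bound the gradient.

**Contour representation.** Fix $\mathbf k$. Cut each half of the sector $\Sigma$ by an inner circular arc of radius in $[1,2]$ and an outer arc of radius in $[\lambda^N/2,\lambda^N]$. In these ranges $\arg B$ varies at a rate $\asymp1$ in $\log|\zeta|$. Using also Eq. (3), we can choose the radii so that $|B-w|\gtrsim1$ on all four arcs.

Only $O(1)$ roots that contribute to $\Psi$ lie outside the two resulting regions, and each contributes $O(1)$ to $\nabla\Psi$. For the enclosed roots, write $\tilde A=A/z$ and $\tilde B=B/w$, and use $\partial\zeta_l/\partial k_y=i/\tilde B'(\zeta_l)$. Since $|A|\ne1$ in both regions, the residue theorem gives

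$$
\nabla\Psi=\operatorname{Re}\frac1{2\pi}\oint\frac{(d\tilde B,\,-d\tilde A)}{(1-\tilde A)(\tilde B-1)}+O(1).
$$

The arcs contribute $O(1)$. Extending the four boundary rays to cover $1\le|\zeta|\le\lambda^N$ also costs $O(1)$. Thus

$$
\nabla\Psi=\operatorname{Re}\sum_{j=0}^{N-1}\mathbf J_j(\mathbf k)+O(1),
$$

where $\mathbf J_j$ is the integral over the four ray segments with $\lambda^j\le|\zeta|\le\lambda^{j+1}$. On these segments both factors in the denominator are $\gtrsim1/\lambda$ in modulus, by Eq. (3).

**Comparison with an infinite chain.** Define the convergent product

$$
A_*(x)=\prod_{i\ge0}\big[e^{-i\theta_x}\alpha(\lambda^ix)\big]\prod_{i\ge1}\alpha(\lambda^{-i}x),
$$

and define $B_*$ likewise from $\beta$ and $\theta_y$. For $x$ on the rays with $1\le|x|\le\lambda$,

$$
A(\lambda^jx)=e^{i(j+1)\theta_x}A_*(x)\big[1+O(\lambda^{-j}+\lambda^{j-N})\big].
$$

The same error bound holds after applying $x\partial_x$, and the analogous statements hold for $B$. The moduli of $A_*$ and $B_*$ also differ from 1 by $\gtrsim1/\lambda$.

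Let $\mathbf J_*$ be the integral $\mathbf J_0$ with $A,B$ replaced by $A_*,B_*$. Then

$$
\mathbf J_j(\mathbf k)=\mathbf J_*\big(\mathbf k-(j+1)\boldsymbol\theta\big)+O\big(\lambda^4(\lambda^{-j}+\lambda^{j-N})\big).
$$

The errors sum to $O(\lambda^4)$.

**Cancellation along the chain.** The function $\mathbf J_*$ is holomorphic and $O(\lambda^3)$ for $|\operatorname{Im}\mathbf k|\le c/\lambda$. Its Fourier coefficients are therefore $O(\lambda^3e^{-c|\boldsymbol\nu|/\lambda})$. Summing over $j$ gives a geometric series in each Fourier mode. By Eq. (2), the nonconstant modes contribute at most

$$
K\lambda^3\sum_{\boldsymbol\nu\ne0}|\boldsymbol\nu|^3e^{-c|\boldsymbol\nu|/\lambda}\lesssim\lambda^8.
$$

Hence $\nabla\Psi$ equals a constant vector plus $O(\lambda^8)$. The gradient of a periodic function has zero mean, so the constant vector is also $O(\lambda^8)$. ∎
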